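\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\spn[1]{\langle #1\rangle}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}

\begin{document}
\title{A tree structure for all cuts of small value in integer-valued symmetric submodular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the cuts of small value of any connectivity function are generated by a single tree.
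Given a connectivity function $f$ on an $n$-element set $V$ and an integer $k\ge1$, we construct a rooted tree with leaf set $V$ such that every set $X$ with $f(X)\le k$ is a symmetric difference of $\operatorname{poly}(k)$ sets, each of which is a union of sibling subtrees all of whose subunions have value $O(k^2)$.
The bounds do not depend on $n$, and the tree can be found in polynomial time for fixed $k$.
This is an approximate analogue, for every $k$, of the cactus of minimum cuts.
For cut-rank functions and for matroids over a fixed finite field, it gives an approximate encoding of linear size, whereas the exact encoding of Oum and Soko\l{}owski is a list of $O(n^{4k})$ items.
It also implies that a connectivity function of branch-width $w$, positive on all nontrivial cuts, agrees on all sets with the separator function of a tree up to a factor $\operatorname{poly}(w)$.
Finally, we observe that exact encodings need $\Omega(n^k)$ bits, and that submodular minimum bisection is not fixed-parameter tractable in the oracle model, which answers a question of Oum and Soko\l{}owski.
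\end{abstract}

\section{Introduction}\label{sec:intro}

Let $V$ be a nonempty finite set. We call $f:2^V\to\mathbb Z$ a \emph{connectivity function} if, for all $X,Y\subseteq V$,
\begin{enumerate}[label=\rm(\alph*)]
\item $f(X)=f(V-X)$,
\item $f(X\cup Y)+f(X\cap Y)\le f(X)+f(Y)$, and
\item $f(\emptyset)=0$.
\end{enumerate}
We refer to $f(X)$ as the \emph{value} of $X$. The standard examples are the edge cut, vertex cut, and cut-rank functions of a graph, and the function $\lambda(X)=r(X)+r(V-X)-r(V)$ of a matroid with rank function $r$.

Minimum cuts have a tree structure of linear size. For graphs this is the cactus of Dinits, Karzanov, and Lomonosov~\cite{DKL}, and for general $f$ it comes from the decomposition theory of Cunningham~\cite{Cunningham}.
For an arbitrary value $k$, Oum and Soko\l{}owski~\cite{OS} described all sets of value $k$ by a list of $O(\abs V^{4k})$ items, extending a theorem on cut-rank from~\cite{BPPSS}. Their list does not say how the different items fit together. We show that, up to a polynomial loss in $k$, they all come from one tree.

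A \emph{hierarchy} on a nonempty set $A\subseteq V$ is a family of nonempty subsets of $A$, called \emph{nodes}, such that $A$ is a node, any two nodes are disjoint or nested, and each non-minimal node is the union of its \emph{children}, the maximal nodes properly contained in it. The minimal nodes are the \emph{leaves}. The hierarchy is \emph{complete} if its leaves are singletons.
A \emph{fan} is a set of nodes with a common parent, or the set $\{A\}$.
The \emph{sum} of fans $\cF_1,\ldots,\cF_m$ is the symmetric difference $(\bigcup\cF_1)\triangle\cdots\triangle(\bigcup\cF_m)$.
The \emph{width} of a family of disjoint sets is the largest value of the union of a subfamily.

A sum of $m$ fans of width at most $w$ always has value at most $mw$. Our main theorem says that, in a suitable hierarchy, this is the only way for a set to have small value.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
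Let $f$ be a connectivity function on an $n$-element set $V$ and let $k$ be a positive integer. Then $V$ has a complete hierarchy such that
\begin{enumerate}[label=\rm(\roman*)]
\item every node with at least two elements has value at most $4k$, and
\item every set of value at most $k$ is the sum of $O(k^{17})$ fans, each of width at most $22k^2$.
\end{enumerate}
If $f$ can be evaluated in time $\gamma$, then such a hierarchy can be found in time $n^{O(k^2)}\gamma$.
\end{restatable}

The implied constants are absolute, and we have not optimized the exponent $17$.
For the edge cuts of a cycle $v_1\cdots v_n$, one can take the singletons and the sets $\{v_1,\ldots,v_i\}$. A balanced binary tree of subpaths would satisfy (i) but would need about $\log n$ fans, so the hierarchy has to be chosen with care.

Theorem~\ref{thm:main} leaves one local and monotone question at each node, namely which sets of children have small width. Over a finite field this question can be eliminated too. Say that $f$ is \emph{$GF(q)$-representable} if $f(X)=\lambda(\bigcup_{v\in X}E_v)$ for a $GF(q)$-representable matroid whose ground set is the disjoint union of sets $E_v$, $v\in V$. Edge cut functions, vertex cut functions, and twice the cut-rank function are $GF(2)$-representable; see~\cite{JKO}.

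\begin{restatable}{corollary}{fieldcor}\label{cor:field}
Let $f$ be a $GF(q)$-representable connectivity function on $V$ and let $k\ge1$. Then $V$ has a complete hierarchy with some nodes marked such that
\begin{enumerate}[label=\rm(\roman*)]
\item the set of all children of any marked node has width at most $22k^2$, and
\item every set of value at most $k$ is the sum of $q^{O(k^4)}$ fans, each consisting either of children of a marked node or of one node of value at most $22k^2$.
\end{enumerate}
\end{restatable}

So a tree with fewer than $2n$ nodes, with two bits stored at each node, determines a family that contains all sets of value at most $k$ and only sets of value at most $q^{O(k^4)}$.

When the branch-width is bounded, the tree approximates $f$ on all sets, including those of large value. For a tree $T$ with leaf set $V$, let $\nu_T(X)$ be the least number of vertices of $T$ that meet all paths between $X$ and $V-X$.

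\begin{restatable}{corollary}{bwcor}\label{cor:bw}
There is a polynomial $p$ with the following property. Let $f$ be a connectivity function of branch-width at most $w$ on a set $V$ with $\abs V\ge2$, such that $f(X)>0$ for $\emptyset\ne X\ne V$. Then there is a tree $T$ with leaf set $V$ such that
\[ \nu_T(X)/p(w)\le f(X)\le p(w)\,\nu_T(X)\qquad\text{for all }X\subseteq V.\]
\end{restatable}

Earlier tree structures mostly concern cuts at or near the lowest nontrivial value. Bencz\'ur~\cite{Benczur} represented the edge cuts of value below $6/5$ times the minimum, and Klein, Olver, and Yeoh~\cite{KOY} covered each near-minimum edge cut by boundedly many cuts of one laminar family. Oxley, Semple, and Whittle~\cite{OSW} displayed the non-sequential $3$-separations of a $3$-connected matroid up to an equivalence, and Clark and Whittle~\cite{CW} generalized this to separations of order $k$ relative to a robust tangle of order $k$. Unbreakable decompositions~\cite{CLPPS,Korhonen} exist for every $k$, but they are defined for edge and vertex cuts, and they control a cut only within each bag. The trees of R\"acke~\cite{Racke} approximate all edge cuts, with a factor that grows with $n$.

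Closest to our work are the MSO-definable decompositions of Boja\'nczyk and Pilipczuk~\cite{BP} and of Siebertz~\cite{Siebertz}. Definable transductions keep small cut-ranks bounded~\cite{BO}, so these theorems give qualitative statements in the spirit of Corollary~\ref{cor:bw} for graphs of bounded tree-width or clique-width. Theorem~\ref{thm:main} assumes neither bounded width nor a representation, and its bounds are polynomial. To our knowledge it is new for cut-rank functions and for matroids even with arbitrary bounds.

The proof is arranged as follows. Section~\ref{sec:prelim} collects basic facts. Section~\ref{sec:connected} defines connected sets, of which a small cut can split only few, and Section~\ref{sec:tame} uses them to combine hierarchies. Section~\ref{sec:lattice} builds a hierarchy from a lattice of minimum cuts. Section~\ref{sec:optimal} contains the key step, which divides a set $A$ into parts that are split by no cut that is optimal inside $A$. Section~\ref{sec:flat} brings the values of the parts back down to $2k$, so that the construction can be repeated. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:cor} proves the corollaries. Section~\ref{sec:bisection} discusses exact encodings and the bisection question of~\cite{OS}.

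\section{Preliminaries}\label{sec:prelim}

Fix a connectivity function $f$ on $V$ and an integer $k\ge1$. A set $X$ \emph{splits} $A$ if both $A\cap X$ and $A-X$ are nonempty. Parts of partitions are nonempty. It is well known that $f\ge 0$ and
\[ f(X\triangle Y)\le f(X-Y)+f(Y-X)\le f(X)+f(Y).\]
The second inequality is \emph{posimodularity}. For disjoint sets $U$ and $Z$, we write
\[ f(U\mid Z)=f(Z\cup U)-f(Z).\]
This number does not increase when $Z$ grows, and it lies between $-f(U)$ and $f(U)$.

\begin{lemma}\label{lem:screen}
Let $Z_1\subseteq Z_2\subseteq V-D$ and $f(D\mid Z_1)=f(D\mid Z_2)$. Then $f(U\mid Z)=f(U\mid Z_1)$ whenever $U\subseteq D$ and $Z_1\subseteq Z\subseteq Z_2$.
\end{lemma}
\begin{proof}
We have $f(D\mid Z)=f(U\mid Z)+f(D-U\mid Z\cup U)$. Both terms on the right are non-increasing in $Z$, and their sum is constant between $Z_1$ and $Z_2$.
\end{proof}

\begin{lemma}\label{lem:across}
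If $H\subseteq Y$ and $R\cap Y=\emptyset$, then $f(H\cup R)\ge f(H)+f(R)-2f(Y)$.
\end{lemma}
\begin{proof}
We have $f(R\mid H)\ge f(R\mid Y)=f(R\cup Y)-f(Y)\ge f(R)-2f(Y)$.
\end{proof}

A set $A$ is \emph{well-linked} if it has no partition into two sets of value less than $f(A)$. This notion and its use for uncrossing go back to Robertson and Seymour~\cite{RS}; the name follows Korhonen~\cite{Korhonen}.

\begin{lemma}\label{lem:round}
If $A$ is well-linked, then $\min(f(X\cup A),f(X-A))\le f(X)$ for every $X\subseteq V$.
\end{lemma}
\begin{proof}
If $f(A\cap X)\ge f(A)$, then $f(X\cup A)\le f(X)$ by submodularity. Otherwise $f(A-X)\ge f(A)$, and $f(X-A)\le f(X)$ by posimodularity.
\end{proof}

A subset $M$ of $A$ is \emph{linked to} $A$ if $f(N)\ge f(M)$ whenever $M\subseteq N\subseteq A$. This relation is transitive: if $Y$ is linked to $M$, $M$ is linked to $A$, and $Y\subseteq N\subseteq A$, then
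\[ f(N)\ge f(N\cap M)+f(N\cup M)-f(M)\ge f(Y).\]

We need two further results, for the running time only. One is that submodular functions can be minimized in polynomial time~\cite{Orlin}. The other is the following.

\begin{theorem}[Oum and Soko\l{}owski~\cite{OS}]\label{thm:OS}
For each integer $a\ge0$, one can compute in time $n^{O(a+1)}\gamma$ a list of $O(n^{4a})$ pairs $(X_i,\cP_i)$, where $\cP_i$ is a family of disjoint subsets of $V-X_i$, such that a set has value $a$ exactly when it is the union of some $X_i$ with some members of $\cP_i$.
\end{theorem}

\section{Connected sets}\label{sec:connected}

Let $D$ and $Z$ be disjoint sets with $D\neq\emptyset$. For $U\subseteq D$, let
\[ \kappa(U)=f(U\mid Z)+f(D-U\mid Z)-f(D\mid Z)=f(U\mid Z)-f(U\mid Z\cup(D-U)).\]
This is the analogue of conditional mutual information, and the two lemmas below are modeled on familiar properties of entropy. The function $\kappa$ is a connectivity function on $D$, so the sets on which it vanishes are closed under union, intersection, and complement in $D$. The minimal nonempty such sets partition $D$. We call them the \emph{components of $D$ over $Z$}. If there is just one, then $D$ is \emph{connected over $Z$}.

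\begin{lemma}\label{lem:components}
Every union of components of $D$ over $Z$ has value at most $f(D)$. Each component $C$ is connected over every $Z'$ with $Z\subseteq Z'\subseteq Z\cup(D-C)$.
\end{lemma}
\begin{proof}
Let $U$ be a union of components and let $U'=D-U$. Then
\[ f(U'\mid U)\ge f(U'\mid Z\cup U)=f(U'\mid Z)\quad\text{and}\quad f(U'\mid U)\ge f(U'\mid V-(Z\cup U'))=-f(U'\mid Z).\]
Hence $f(U'\mid U)\ge0$, that is, $f(U)\le f(D)$.

Let $Z^*=Z\cup(D-C)$. Since $\kappa(C)=0$, we have $f(C\mid Z)=f(C\mid Z^*)$. For $\emptyset\ne U\subsetneq C$, Lemma~\ref{lem:screen} gives
\[ f(U\mid Z')+f(C-U\mid Z')-f(C\mid Z')=f(U\mid Z)+f(C-U\mid Z^*)-f(C\mid Z^*)=\kappa(U)>0.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:chain}
Let $D_1,\ldots,D_m$ be disjoint nonempty sets and let $Z_i=D_1\cup\cdots\cup D_{i-1}$. For every $X\subseteq V$, there are at most $2f(X)$ indices $i$ such that $X$ splits $D_i$ and $D_i$ is connected over $Z_i$.
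\end{lemma}
\begin{proof}
By appending a set, we may assume that the $D_i$ cover $V$. Then
\[ f(X)=\sum_i f(D_i\cap X\mid Z_i\cap X)\ge\sum_i f(D_i\cap X\mid Z_i).\]
The same holds for $V-X$, and $\sum_i f(D_i\mid Z_i)=f(V)=0$. Therefore
\[ 2f(X)\ge\sum_i\bigl(f(D_i\cap X\mid Z_i)+f(D_i-X\mid Z_i)-f(D_i\mid Z_i)\bigr).\]
All summands are nonnegative, and each index in question contributes at least $1$.
\end{proof}

\section{Tame hierarchies}\label{sec:tame}

A fan is \emph{narrow} if its width is at most $22k^2$. For a hierarchy $\cH$ and $X\subseteq V$, let $X_\cH$ be the union of the leaves of $\cH$ contained in $X$. We say that $\cH$ is \emph{$c$-tame} if
\begin{enumerate}[label=\rm(\roman*)]
\item every node with at least two elements has value at most $4k$, and
\item for every $X\subseteq V$ with $f(X)\le k$, the set $X$ splits at most $c$ leaves, and $X_\cH$ is the sum of at most $c$ narrow fans.
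\end{enumerate}
For example, $\{A\}$ is $1$-tame if $f(A)\le4k$.

\begin{lemma}\label{lem:compose}
If $\cH$ is $c$-tame and $\cH_P$ is a $d$-tame hierarchy on $P$ for each leaf $P$ of $\cH$, then $\cH'=\cH\cup\bigcup_P\cH_P$ is $c(d+1)$-tame.
\end{lemma}
\begin{proof}
Fans of $\cH$ and of $\cH_P$ are fans of $\cH'$. If $f(X)\le k$, then $X$ splits at most $cd$ leaves of $\cH'$. The set $X_{\cH'}$ is the disjoint union of $X_\cH$ and the sets $X_{\cH_P}$ for the at most $c$ leaves $P$ split by $X$.
\end{proof}

We will twice use an induction on the value of a set. Applying Lemma~\ref{lem:compose} at each level would give an exponential bound. The next lemma avoids this.

\begin{lemma}\label{lem:descent}
Let $A$ be a nonempty set with $f(A)\le4k$, and let $\cG$ be a family of subsets of $A$ of value at most $4k$. Suppose that every nonempty $B\subseteq A$ with $f(B)\le f(A)$ has a partition into at most five parts, each of which belongs to $\cG$ or has value less than $f(B)$. Then $A$ has an $O(k^2)$-tame hierarchy whose leaves belong to $\cG$.
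\end{lemma}
\begin{proof}
We maintain an ordered partition of $A$ in which some parts are \emph{active}. Initially $A$ is the only part, and it is active. A round has two steps. First, replace each active part, in its place, by its components over the union of the preceding parts. Second, replace each of these components $B$ by the partition from the hypothesis, and let the active parts be those not in $\cG$. By Lemma~\ref{lem:components}, the largest value of an active part decreases in each round, so none is left after $4k+1$ rounds. Let $\cH$ consist of all sets that ever occur as parts. They have value at most $4k$.

The children of a node are either its components over some set, or at most five in number. So every fan has width at most $20k$ and is narrow.

Let $f(X)\le k$. After the first step of a round, each component is connected over the union of its predecessors, by Lemma~\ref{lem:components}. By Lemma~\ref{lem:chain}, $X$ splits at most $2k$ of these components, and hence at most $10k$ of the parts made in the second step. Thus $X$ splits $O(k^2)$ nodes. Either $X_\cH=A$, or $X_\cH$ is the sum, over the split non-leaf nodes, of the fans formed by their children contained in $X$.
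\end{proof}

\section{Lattices of minimum cuts}\label{sec:lattice}

In this section, $M$ is a proper subset of $A$ that is linked to $A$, and $f(M)=f(A)=j\le2k$. Let
\[ \cL(M,A)=\{I\subseteq A-M: f(M\cup I)=j\}.\]
This family contains $\emptyset$ and $A-M$, and by submodularity it is closed under union and intersection. A \emph{block} is a maximal subset of $A-M$ split by no member of $\cL(M,A)$. For blocks $x$ and $y$, write $x\le y$ if every member containing $y$ contains $x$. This is a partial order, and by Birkhoff's representation theorem, the members of $\cL(M,A)$ are exactly the unions of its down-sets. We identify a set of blocks with its union.

A set $D$ of blocks is \emph{convex} if $x\le y\le z$ and $x,z\in D$ imply $y\in D$. For such a set, let $D^-$ be the union of $M$ and all blocks outside $D$ that lie below a block of $D$, and let $D^+=V-(D^-\cup D)$. For every set $U$ of elements of $D$,
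\begin{equation}\label{eq:downup}
\begin{aligned}
f(D^-\cup U)&\ge j,\quad\text{with equality exactly when $U$ is a down-set of $D$},\\
f(D^+\cup U)&\ge j,\quad\text{with equality exactly when $U$ is an up-set of $D$}.
\end{aligned}
\end{equation}
The \emph{strands} of $D$ are the connected components of its comparability graph. Any union of strands of $D$ is convex. A convex set with exactly one strand is itself called a \emph{strand}.

\begin{lemma}\label{lem:monotone}
If $C\subseteq D$ are convex, then $f(C)\le f(D)\le4k$.
\end{lemma}
\begin{proof}
For a down-set $U$ of $D$, posimodularity gives $f(D^-)+f(D-U)\le f(D^-\cup U)+f(D)$. So $f(D-U)\le f(D)$ by \eqref{eq:downup}. Using $D^+$, we get the same for up-sets. Now $C$ is obtained from $D$ by deleting a down-set and then an up-set, so $f(C)\le f(D)$. For the same reason, $f(D)\le f(A-M)\le 2j$.
\end{proof}

\begin{lemma}\label{lem:full}
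Let $D$ be a strand and let $C\subseteq D$ be a nonempty convex set with $f(C)=f(D)$. Then every block of $D$ is comparable with a block of $C$.
\end{lemma}
\begin{proof}
Suppose that a block $x$ of $D$ is comparable with no block of $C$. Let $U$ be the set of blocks of $D-(C\cup x)$ that lie below a block of $C\cup x$. By the choice of $x$ and the convexity of $C$, both $U\cup C$ and $U\cup x$ are down-sets of $D$. By posimodularity, \eqref{eq:downup}, and Lemma~\ref{lem:monotone},
\[ f(D^-\cup x)+f(C)\le f(D^-\cup U\cup x)+f(U\cup C)\le j+f(D).\]
So $f(D^-\cup x)\le j$, and $x$ is minimal in $D$ by \eqref{eq:downup}. Reversing the order and using $D^+$ shows that $x$ is also maximal in $D$. This is impossible, because $D$ is a strand with at least two blocks.
\end{proof}

\begin{lemma}\label{lem:strands}
Let $S_1,\ldots,S_m$ be disjoint strands that are intervals of one linear extension of a convex set $D$. Then a set of value at most $k$ splits at most $2k$ of them.
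\end{lemma}
\begin{proof}
Let $Z$ be the union of $D^-$ and the blocks preceding $S_i$. By Lemma~\ref{lem:chain}, it suffices to show that $S_i$ is connected over $Z$. We have $f(Z)=f(Z\cup S_i)=j$. If $S_i$ is not connected over $Z$, then it has a partition into $U$ and $U'$ with $f(Z\cup U)+f(Z\cup U')=2j$. By \eqref{eq:downup}, both $U$ and $U'$ are unions of blocks and down-sets of $S_i$. Then $S_i$ is not a strand, a contradiction.
\end{proof}

The greedy cutting in the next proof is in the spirit of Simon's factorization forests~\cite{Simon}, which are used for a related purpose in~\cite{BP}.

\begin{proposition}\label{prop:lattice}
The set $A-M$ has an $O(k^3)$-tame hierarchy whose leaves are the blocks.
\end{proposition}
\begin{proof}
Begin with $A-M$ and its strands as nodes. While some leaf $D$ is a strand with at least two blocks, we \emph{expand} it as follows. Take a linear extension of $D$ and cut it into consecutive intervals
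\[ L_1,\ x_1,\ L_2,\ x_2,\ \ldots,\ L_m,\ x_m,\ L_{m+1},\]
where each $x_i$ is one block and the $L_i$ may be empty. Here $L_i\cup x_i$ is the shortest initial interval of the remaining blocks that has a strand of value $f(D)$, and $L_{m+1}$ is what remains when no such interval exists. Since $D$ is a strand, $m\ge1$. Call the nonempty sets in this sequence the \emph{pieces} of $D$. Add as nodes the pieces, the unions of initial segments of the sequence of pieces, and the strands of each piece.

The process ends with a hierarchy $\cH$ whose leaves are the blocks. Its nodes are convex, so they have value at most $4k$. By Lemma~\ref{lem:monotone}, the strands of each $L_i$ have value less than $f(D)$. Hence distinct expanded strands of equal value are disjoint.

Let $f(X)\le k$. List the leaves by traversing $\cH$, visiting pieces in their given order and sibling strands in any order. This is a linear extension in which every node is an interval. By Lemma~\ref{lem:strands}, $X$ splits at most $2k$ leaves and at most $2k(4k+1)$ expanded strands.

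Consider an expanded strand $D$. For $1\le i\le m$, let $W_i=L_i\cup x_i\cup L_{i+1}\cup x_{i+1}$, where $x_{m+1}=\emptyset$. The convex set $W_i$ contains a strand of value $f(D)$, so $W_i$ is a strand by Lemma~\ref{lem:full}. Applying Lemma~\ref{lem:strands} to even and odd $i$ separately, we see that $X$ splits at most $4k$ of the $W_i$. Each $W_i$ has at most four pieces, and any two consecutive pieces lie in a common $W_i$. So $X$ splits $O(k)$ pieces of $D$, and the pieces contained in $X$ form $O(k)$ maximal runs.

The set $X_\cH$ is the disjoint union of
\begin{itemize}
\item the strands of $A-M$ contained in $X$,
\item the maximal runs just described, for all split expanded strands, and
\item the strands contained in $X$ of the split pieces of these expanded strands.
\end{itemize}
A run is the symmetric difference of at most two nodes. A set of strands of $A-M$, or of one piece, is a fan, and it has width at most $4k$ by Lemma~\ref{lem:monotone}. In total we use $O(k^3)$ narrow fans.
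\end{proof}

\section{Locally optimal cuts}\label{sec:optimal}

A set $X\subseteq V$ is \emph{optimal in} $A$ if $f(X)\le f(X')$ for every $X'$ with $X'-A=X-A$. In that case $V-X$ is also optimal in $A$, and $X$ is optimal in every subset of $A$. There is no restriction on $X-A$, so the sets optimal in $A$ may come from an unbounded number of different minimization problems. We now treat all of them at once.

\begin{lemma}\label{lem:optlinked}
If $X$ is optimal in $A$, then $A\cap X$ and $A-X$ are linked to $A$. In particular, they have value at most $f(A)$.
\end{lemma}
\begin{proof}
If $A\cap X\subseteq N\subseteq A$, then $f(N)\ge f(A\cap X)+f(X\cup N)-f(X)\ge f(A\cap X)$. The same argument applies to $V-X$.
\end{proof}

\begin{lemma}\label{lem:core}
Every nonempty well-linked set $B$ has a nonempty well-linked subset $M$, linked to $B$ and with $f(M)=f(B)$, such that
\begin{enumerate}[label=\rm(\alph*)]
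\item no set that is optimal in $M$ splits $M$, or
\item $M$ has a partition into at most four sets of value less than $f(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $M=B$. If $M$ has no partition into two sets linked to $M$, then (a) holds by Lemma~\ref{lem:optlinked}. Otherwise take such a partition. Both parts have value at most $f(B)$ and are linked to $B$. If one of them is well-linked and has value $f(B)$, replace $M$ by it and repeat. If not, then each part has value less than $f(B)$ or has a partition into two such sets, and (b) holds.
\end{proof}

\begin{lemma}\label{lem:onelattice}
Let $M$ be a well-linked proper subset of $B$ that is linked to $B$, with $f(M)=f(B)\le 2k$. Then a set $X$ that is optimal in $B$ splits no block of $\cL(M,B)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:round}, one of $X\cup M$ and $X-M$ is optimal in $B$, and it splits the same blocks as $X$. After complementing if necessary, we may therefore assume that $X\cap M=\emptyset$. Let $Y=X\cap B$. By optimality,
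\[ f(B-Y)-f(B)=f(Y\mid V-B)\le f(Y\mid X-B)\le0.\]
Since $M\subseteq B-Y$, it follows that $(B-M)-Y\in\cL(M,B)$.
\end{proof}

\begin{proposition}\label{prop:resolve}
Every nonempty set $A$ with $f(A)\le2k$ has an $O(k^5)$-tame hierarchy whose leaves have value at most $4k$ and are split by no set that is optimal in $A$.
\end{proposition}
\begin{proof}
Let $d=O(k^3)$ be the bound in Proposition~\ref{prop:lattice}. Let $\cG$ consist of the subsets of $A$ of value at most $4k$ that have a $d$-tame hierarchy with leaves as required. By Lemma~\ref{lem:compose}, it suffices to check the hypothesis of Lemma~\ref{lem:descent}.

Let $B\subseteq A$ be nonempty with $f(B)\le f(A)$. If $B$ is not well-linked, then it has a partition into two sets of smaller value. Otherwise take $M$ from Lemma~\ref{lem:core}. By Proposition~\ref{prop:lattice} and Lemmas~\ref{lem:monotone} and~\ref{lem:onelattice}, the set $B-M$ is empty or belongs to $\cG$. In case (a), the hierarchy $\{M\}$ shows that $M\in\cG$. In case (b), $M$ has a partition into at most four sets of value less than $f(B)$.
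\end{proof}

\section{Partitions of minimum width}\label{sec:flat}

Proposition~\ref{prop:resolve} may double the values, and it need not divide $A$ at all. The following lemma deals with both problems. Its improvement step is inspired by the one for lean tree-decompositions in~\cite{BD}.

\begin{lemma}\label{lem:flat}
Every set $A$ with $\abs A\ge2$ has a partition $\cP$ into at least two parts, each a singleton or of value at most $2k$, such that
\begin{enumerate}[label=\rm(\alph*)]
\item every $X\subseteq V$ splits at most $2f(X)$ parts, and
\item for every $Y\subsetneq A$ with $f(Y)\le2k$, the parts contained in $Y$ form a family of width at most $22k^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=2k$. Call an ordered partition $(P_1,\ldots,P_m)$ of $A$ \emph{admissible} if $m\ge2$, each $P_i$ is a singleton or has value at most $K$, and each $P_i$ is connected over $Z_i=P_1\cup\cdots\cup P_{i-1}$. A partition into singletons is admissible. Choose an admissible partition of minimum width. It satisfies (a) by Lemma~\ref{lem:chain}.

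Suppose that (b) fails. Then there are a union $H$ of parts and a set $Y$ with $H\subseteq Y\subsetneq A$ and $f(Y)\le K$, such that
\[ f(H)>22k^2\ge4K^2+3K.\]
Replace $Y$ by a set of minimum value between $H$ and $Y$. If $Y$ splits $P_i$, then $H\subseteq Y-P_i$, so $f(Y-P_i)\ge f(Y)$. Posimodularity then gives $f(P_i-Y)\le f(P_i)\le K$.

Take the sequence $(P_1-Y,\ldots,P_m-Y,Y)$, delete its empty terms, and replace every term by its components over the union of the preceding terms. As $\emptyset\ne Y\ne A$, the result is admissible by Lemma~\ref{lem:components}. We show that it has smaller width.

The integers $f(Y\mid Z_i-Y)$ for $1\le i\le m+1$ are non-increasing and lie between $-K$ and $K$. Hence all but at most $2K$ of the parts $P_i$ disjoint from $Y$ satisfy
\[ f(Y\mid Z_i-Y)=f(Y\mid (Z_i-Y)\cup P_i),\quad\text{or equivalently}\quad f(P_i\mid Z_i-Y)=f(P_i\mid Z_i\cup Y).\]
For such a part, Lemma~\ref{lem:screen} gives $f(U\mid Z_i-Y)=f(U\mid Z_i)$ for all $U\subseteq P_i$. So $P_i$ is connected over $Z_i-Y$ and remains a part. Singleton parts disjoint from $Y$ also remain. Moreover, $Y$ splits at most $2K$ parts. Thus every new part is an old part disjoint from $Y$, or a component of one of at most $4K+1$ terms of value at most $K$.

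Let $R$ be a union of new parts. By Lemma~\ref{lem:components}, $R$ is the union of at most $4K+1$ sets of value at most $K$ and a set $R_0$ that is a union of old parts disjoint from $Y$. By Lemma~\ref{lem:across},
\[ f(R_0\cup H)\ge f(R_0)+f(H)-2K\ge f(R)-(4K+1)K+f(H)-2K>f(R).\]
Since $R_0\cup H$ is a union of old parts, the width has decreased, a contradiction.
\end{proof}

\begin{proposition}\label{prop:flat}
If $A$ is well-linked, $\abs A\ge2$, and $f(A)\le4k$, then the hierarchy $\cH=\cP\cup\{A\}$ given by Lemma~\ref{lem:flat} is $(2k+2)$-tame.
\end{proposition}
\begin{proof}
Let $f(X)\le k$. Then $X$ splits at most $2k$ leaves. We may assume that $X$ splits $A$. Since $A\cap X=X\triangle(X-A)$ and $A-X=X\triangle(X\cup A)$, Lemma~\ref{lem:round} shows that one of these two sets has value at most $2k$. The leaves contained in that set form a narrow fan $\cF$. If the set is $A\cap X$, then $X_\cH=\bigcup\cF$. Otherwise $X_\cH$ is the sum of $\{A\}$, $\cF$, and the fans $\{P\}$ for the split leaves $P$. These leaves are not singletons, so they have value at most $2k$.
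\end{proof}

\section{Final proof}\label{sec:proof}

\mainthm*
\begin{proof}
We may assume that $n\ge2$. Let $A$ be a set with $\abs A\ge2$ and $f(A)\le2k$. Take the hierarchy of Proposition~\ref{prop:resolve}. Refine each of its leaves by Lemma~\ref{lem:descent}, where $\cG$ consists of the well-linked subsets of value at most $4k$. Then refine each non-singleton leaf by Proposition~\ref{prop:flat}. By Lemma~\ref{lem:compose}, we obtain a $c$-tame hierarchy $\cH_A$ on $A$, where $c=O(k^8)$. It has at least two leaves, each is a singleton or has value at most $2k$, and none is split by a set that is optimal in $A$. In particular,
\begin{equation}\label{eq:opt}
\text{if $f(X)\le k$ and $X$ is optimal in $A$, then $X\cap A$ is the sum of at most $c$ narrow fans of $\cH_A$.}
\end{equation}
Start with $\cH_V$, and repeatedly attach $\cH_A$ to each non-singleton leaf $A$. This yields a complete hierarchy satisfying (i), and all fans of the attached hierarchies remain fans. Call $V$ and the leaves of all the hierarchies $\cH_A$ that were used \emph{principal} nodes.

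To prove (ii), we show by induction on $f(X)\le k$ that $X$ is the sum of at most $c+(c^2+2c)f(X)$ narrow fans. If $X$ is optimal in $V$, this follows from \eqref{eq:opt}. Otherwise let $A$ be a minimal principal node in which $X$ is not optimal. Let $X'$ be optimal in $A$ with $X'-A=X-A$. Then $f(X')<f(X)$, so it suffices to write $X\triangle X'$ as a sum of at most $c^2+2c$ narrow fans.

If $\abs A=1$, then $X\triangle X'=A$ has value at most $2k$, and $\{A\}$ is a narrow fan. So let $\abs A\ge2$. The set $X\cap A$ is the disjoint union of $X_{\cH_A}$ and the sets $X\cap P$ for the at most $c$ leaves $P$ of $\cH_A$ split by $X$. By the choice of $A$, the set $X$ is optimal in each such $P$. Hence, by tameness and \eqref{eq:opt}, $X\cap A$ is the sum of at most $c+c^2$ narrow fans. By \eqref{eq:opt}, $X'\cap A$ is the sum of at most $c$ narrow fans. Since $X\triangle X'=(X\cap A)\triangle(X'\cap A)$, this proves (ii).

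It remains to bound the running time. Components, blocks, and the order on blocks are found by submodular minimization. Two other tasks occur, each polynomially many times.

The first is to find a partition of a set $B$ of value at most $4k$ into sets $Y$ and $Y'$ that both have value less than $f(B)$, or that are both linked to $B$. Suppose that we prescribe the values $f(Y),f(Y')\le4k$ and subsets $S\subseteq Y$ and $S'\subseteq Y'$. Once we choose an item of the list in Theorem~\ref{thm:OS} for each of $Y$ and $Y'$, all conditions become a 2-SAT instance. This settles the first version. For the second, let $r(S)=\min_{S\subseteq N\subseteq B}f(N)$. This function is monotone and submodular with values in $\{0,\ldots,4k\}$, so greedy selection finds in any $Y$ a subset $S$ with $\abs S\le4k$ and $r(S)=r(Y)$. As $r(Y)\le f(Y)$, the set $Y$ is linked to $B$ exactly when $f(Y)=r(S)$ for some $S\subseteq Y$ with $\abs S\le 4k$. Trying all $S$ and $S'$ takes time $n^{O(k)}\gamma$.

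The second task is to find the partition in Lemma~\ref{lem:flat}. We start from the singletons and apply the improvement in its proof until (b) holds. Consider a minimal family of parts whose union $H$ has value greater than $22k^2$. By minimality and submodularity, the value strictly increases as its members are added one by one, so it has at most $22k^2+1$ members. Thus we can detect a violation of (b) by trying all such $H$ and all $v\in A-H$, and minimizing $f$ between $H$ and $A-\{v\}$. An improvement creates no new part of value greater than $2k$. While the family of these parts is unchanged, the width of the partition stays within $2kn$ of the width of this family. So there are $O(kn^2)$ improvements, and the total time is $n^{O(k^2)}\gamma$.
\end{proof}

\section{Applications to finite fields and branch-width}\label{sec:cor}

\fieldcor*
\begin{proof}
Take the hierarchy of Theorem~\ref{thm:main} and let $w=22k^2$. Call distinct siblings $P$ and $Q$ of value at most $w$ \emph{parallel} if $f(P\mid Q)\le0$ and $f(Q\mid P)\le0$. Call a node \emph{common} if it is parallel to at least three siblings.

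Suppose that a common node $Q$ is parallel to distinct nodes $P$ and $R$. Choose a third node $S$ parallel to $Q$. Then
\[ f(P\cup R)-f(P\cup Q\cup R)=f(Q\mid V-(P\cup Q\cup R))\le f(Q\mid S)\le0,\]
and $f(P\cup Q\cup R)\le f(P)+f(Q\mid P)+f(R\mid Q)\le f(P)$. So $f(R\mid P)\le 0$, and by symmetry $P$ and $R$ are parallel. Hence being equal or parallel is an equivalence relation on the common nodes. Each class has width at most $w$. For each class with at least two members, add its union as a node, if it is not one already, and mark it. Then (i) holds.

For (ii), it suffices to express a narrow fan $\cF$ of the original hierarchy in the required form. Build $\cF_0\subseteq\cF$ by adding members as long as this increases the value of the union. Then $\abs{\cF_0}\le w$. Let $Y=\bigcup(\cF-\cF_0)$. We have $f(Y)\le w$ and $f(Q\mid V-Y)\le f(Q\mid\bigcup\cF_0)\le0$ for all $Q\in\cF-\cF_0$.

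Fix representations of the matroid and its dual over $GF(q)$, and let $\spn X$ and $\spn X^*$ be the spans of $\bigcup_{v\in X}E_v$ in them. The identity $\lambda(E)=r(E)+r^*(E)-\abs E$ gives, for disjoint sets $P$ and $Q$,
\begin{equation}\label{eq:span}
f(Q)-f(Q\mid P)=\dim(\spn P\cap\spn Q)+\dim(\spn P^*\cap\spn Q^*).
\end{equation}
Define the \emph{type} of $Q\in\cF-\cF_0$ as the pair $(\spn Q\cap\spn{V-Y},\ \spn Q^*\cap\spn{V-Y}^*)$. Its entries are subspaces of $\spn Y\cap\spn{V-Y}$ and $\spn Y^*\cap\spn{V-Y}^*$, which both have dimension $f(Y)$. So there are at most $q^{2w^2}$ types. If distinct $P$ and $Q$ have the same type, then \eqref{eq:span} gives $f(Q\mid P)\le f(Q\mid V-Y)\le0$, and by symmetry they are parallel. Thus the members of a given type are at most three in number or lie in one class. Hence $\bigcup\cF$ is the sum of at most $w+3q^{2w^2}$ fans of the required kinds.
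\end{proof}

A \emph{branch-decomposition} is a tree of maximum degree at most three with leaf set $V$. Each of its edges divides $V$ into two \emph{sides}. The \emph{branch-width} of $f$ is the least $w$ such that, in some branch-decomposition, all sides have value at most $w$.

\bwcor*
\begin{proof}
Apply Theorem~\ref{thm:main} with $k=3w$. Let $T$ be the tree of the hierarchy, and let $m=O(k^{17})$ be the bound in (ii). Singletons have value at most $w$, so all nodes have value at most $4k$.

We have $\nu_T(X\triangle Y)\le\nu_T(X)+\nu_T(Y)$, and $\nu_T(\bigcup\cF)\le1$ for each fan $\cF$. So $f(X)\le 3w$ implies $\nu_T(X)\le m$. Rooting an optimal branch-decomposition at an edge gives a second complete hierarchy, whose nodes have value at most $w$ and at most two children. If $\emptyset\ne X\ne V$, then $X$ is not optimal in $V$. Let $A$ be a minimal node of the second hierarchy in which $X$ is not optimal, and let $X'$ be optimal in $A$ with $X'-A=X-A$. If $A$ is a singleton, then $X\triangle X'=A$. Otherwise $f(X\cap A)\le2w$ and $f(X'\cap A)\le w$ by Lemma~\ref{lem:optlinked}. In both cases $f(X\triangle X')\le3w$. Since $f(X')<f(X)$, induction gives $\nu_T(X)\le mf(X)$ for all $X$.

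Next we claim that every fan of $T$ has width at most $66k^2m$. Fix a non-leaf node $B$. Call a set \emph{light} if the children of $B$ meeting it form a family of width at most $22k^2m$. Singletons are light. Let $f(X)\le w$, and write $X$ as the sum of at most $m$ narrow fans. Discard the fans whose unions do not split $B$. Each remaining fan consists of children of $B$ or lies inside one child, and their sum is $B\cap X$ or $B-X$. Since width is subadditive, $X$ or $V-X$ is light. Now direct every edge of the branch-decomposition away from a light side. A sink shows that $V$ is the union of at most three light sets. This proves the claim.

Finally, let $X\subseteq V$, and let $S$ be a set of $\nu_T(X)$ vertices of $T$ meeting all paths between $X$ and $V-X$. Color the vertices of $T$ with two colors so that the leaves are colored according to $X$ and every edge with differently colored ends meets $S$. Then $X$ or $V-X$ is the symmetric difference of the nodes colored differently from their parents. Each such node is in $S$ or has its parent in $S$, so these nodes form at most $2\abs S$ fans. Therefore $f(X)\le132k^2m\,\nu_T(X)$.
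\end{proof}

\section{Exact encodings and submodular minimum bisection}\label{sec:bisection}

The \textsc{submodular minimum bisection} problem asks whether some set of size $\lfloor n/2\rfloor$ has value at most $k$. For edge cuts it is fixed-parameter tractable~\cite{CLPPS}. Oum and Soko\l{}owski~\cite{OS} solved it in polynomial time for fixed $k$ and asked whether it is fixed-parameter tractable for all connectivity functions. Standard matroids, of the kind used in~\cite{JK}, show that it is not, and also that no exact encoding has size comparable to that of a tree.

\begin{proposition}\label{prop:lower}
Fix $k\ge1$, and consider connectivity functions on $n$ elements.
\begin{enumerate}[label=\rm(\roman*)]
\item Any encoding that determines the family of sets of value at most $k$ needs $\Omega(n^k)$ bits in the worst case.
\item For even $n$, any algorithm for \textsc{submodular minimum bisection} that accesses $f$ only through an oracle needs $\Omega(n^{k+1})$ queries, even if it is randomized with bounded error.
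\end{enumerate}
\end{proposition}
\begin{proof}
Let $m\ge2k+4$. Let $\cC$ be a family of $(k+1)$-subsets of $E=\mathbb Z_m$, no two of which share $k$ elements. The other $(k+1)$-subsets are the bases of a sparse paving matroid; let $\lambda_\cC$ be its connectivity function. Every set of at least $k+2$ elements is spanning. So for $\abs X\le m/2$, we have $\lambda_\cC(X)=k$ if $X\in\cC$, and $\lambda_\cC(X)=\min(\abs X,k+1)$ otherwise.

As in Graham and Sloane~\cite{GS}, some $\binom m{k+1}/m$ or more of the $(k+1)$-subsets have the same sum modulo $m$, and any family of these can serve as $\cC$. Different choices give different families of sets of value at most $k$. This proves (i).

For (ii), add a set $F$ of $m-2k-2$ new elements, so that $n/2=m-k-1$. Let $f_\cC(X)$ be $\lambda_\cC(X\cap E)$, increased by $k+1$ if $X$ splits $F$. This is a connectivity function. A set of size $n/2$ that does not split $F$ meets $E$ in $k+1$ or $m-k-1$ elements. So a bisection of value at most $k$ exists exactly when $\cC\neq\emptyset$. Each query distinguishes $f_\emptyset$ from $f_{\{C\}}$ for at most one $C$. Hence $t$ queries distinguish $f_\emptyset$ from $f_{\{C\}}$ for a uniformly random $C$ with advantage at most $t/\binom m{k+1}$.
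\end{proof}

We close with two questions. Can one hierarchy satisfy Theorem~\ref{thm:main}(ii) for all $k$ simultaneously, with polynomial bounds? And, given a representation, can the hierarchy of Corollary~\ref{cor:field} be found in fixed-parameter time? Dynamic programming on it would then give a fixed-parameter approximation algorithm for minimum bisection with respect to cut-rank.

\end{document}
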